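# A short proof of the classification of isoparametric Bernoulli cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Firester, Tsiamis and Zhao proved that an isoparametric foliation of the sphere with at least two principal curvatures carries exactly three invariant homogeneous solutions of the one-phase Bernoulli problem. They also proved that every isoparametric foliation carries exactly three invariant extremal domains with any prescribed first eigenvalue. We give a short proof of both statements. The main point is the existence and uniqueness of the solution with two boundary components. We parametrize profiles by the position of their maximum, and one Wronskian then shows that the two boundary slopes move in opposite directions.

## 1. Introduction

### Setting

Fix an isoparametric foliation of $\mathbb S^{n-1}$, $n\ge3$, with parameters $(g,m_1,m_2)$. Here $m_1,m_2\ge1$, and we put
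$$
\ell=\frac\pi g,\qquad m=\frac{m_1+m_2}{2}=\frac{n-2}{g}.
$$
We use the following classical facts of Münzner [M]; see also [CR, Ch. 3].

* The leaves are connected. They are the level sets of the distance $s:\mathbb S^{n-1}\to[0,\ell]$ from the focal submanifold $M_1=\{s=0\}$. The other focal submanifold is $M_2=\{s=\ell\}$.
* The function $\cos gs$ is the restriction of a polynomial, so it is smooth on the whole sphere.
* On $\{0<s<\ell\}$ the function $s$ is smooth, $|\nabla s|=1$, and $\Delta s=-H(s)$, where
$$
v(s)=\sin^{m_1}\frac{gs}2\,\cos^{m_2}\frac{gs}2,\qquad
H=-\frac{v'}v=\frac g2\Big(m_2\tan\frac{gs}2-m_1\cot\frac{gs}2\Big).
$$

A function is *invariant* if it is constant on leaves. For $\lambda>0$, a *$\lambda$-solution* is a continuous function $\phi\ge0$, $\phi\not\equiv0$, on the sphere that is smooth in $\Omega=\{\phi>0\}$ and satisfies
$$
\Delta\phi+\lambda\phi=0\ \text{ in }\Omega,\qquad |\nabla\phi|\to1\ \text{ at }\partial\Omega\ \text{ from inside}.
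$$
When $\Omega$ is connected and smooth, this says that $\Omega$ is an extremal domain with first Dirichlet eigenvalue $\lambda$. The homogeneous solutions of the one-phase problem in $\mathbb R^n$ are the functions $U(\rho\omega)=\rho\,\phi(\omega)$, where $\rho\ge0$, $\omega\in\mathbb S^{n-1}$, and $\phi$ is an $(n-1)$-solution.

### The theorems

**Theorem A** ([FTZ, Theorem 1.2]). *For every $g$ and every $\lambda>0$ there are exactly three invariant $\lambda$-solutions with connected positivity set. Their positivity sets are two tubes and a band,*
$$
\{s<\tau_1\},\qquad \{s>\sigma_2\},\qquad \{\bar\sigma<s<\bar\tau\},
$$
*where $\tau_1,\sigma_2,\bar\sigma,\bar\tau\in(0,\ell)$ depend only on $(g,m_1,m_2)$ and $\lambda$.*

**Theorem B** ([FTZ, Theorem 1.1]). *For $g\ge2$ there are exactly three homogeneous solutions of the one-phase problem whose restriction to the sphere is invariant. On their positivity sets they are*
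$$
U_1=c_1\rho\, f_1\big(\sin\tfrac{gs}2\big),\qquad
U_2=c_2\rho\, f_2\big(\cos\tfrac{gs}2\big),\qquad
\bar U=\bar c\,\rho\,\bar f\big(\sin\tfrac{gs}2\big).
$$
*Here $f_i(t)={}_2F_1\big(\frac{n-1}g,-\frac1g;\frac{m_i+1}2;t^2\big)$ has exactly one zero $t_i$ in $(0,1)$, the function $\bar f$ has exactly two zeros $\bar t_1<\bar t_2$ in $(0,1)$, and*
$$
c_i=\frac{2}{g\sqrt{1-t_i^2}\,|f_i'(t_i)|},\qquad
\bar c=\frac{2}{g\sqrt{1-\bar t_i^{\,2}}\,|\bar f'(\bar t_i)|}\qquad(i=1,2).
$$
*The free boundary of $U_i$ is the cone over one regular leaf. That of $\bar U$ is the cone over two disjoint regular leaves.*

### Previous work

Shklover [S] used isoparametric hypersurfaces to construct solutions of overdetermined eigenvalue problems. One-phase cones with $g=2$ were studied by Hong [H] and by Firester, Tsiamis and Wang [FTW]; further special cases are listed in [FTZ]. The general theorems are due to Firester, Tsiamis and Zhao [FTZ], and theirs is the only earlier proof I know.

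The difficulty is the existence and uniqueness of the band. In [FTZ, Lemma 3.1 and Proposition 3.2], one shoots from a zero of the profile and studies the slope at the next zero. That argument:

1. proves that the profiles are log-concave;
2. takes a Prüfer phase as independent variable, and differentiates the inverse phase and an energy integral in the shooting parameter;
3. solves a singular Volterra equation at each endpoint;
4. finds the threshold beyond which a shot has no second zero;
5. analyzes the degenerating solutions at both ends of the shooting interval.

### What is new

The contribution of this note is a proof that needs none of these five steps. We shoot from the maximum, so every shot has a zero on each side. Identity (3) below shows that the two boundary slopes are *separately* monotone, in opposite directions. This gives uniqueness. It also gives existence, because it keeps one slope bounded while a tangent-line inequality sends the other to infinity.

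The rest of the proof is also elementary. We need no asymptotics of hypergeometric functions, and Green's formula replaces the Faber–Krahn inequality in the proof of connectedness.

Parametrizing annular solutions by the position of the maximum, and tracking the normalized boundary slopes, is an idea from the comparison method of Agostiniani, Borghini and Mazzieri [ABM]. It was developed for curved spaces and semilinear equations in [EM1, EM2, EGM]. In particular, Espinar and Marín [EM1, §2] prove monotonicity of the slope ratio on $\mathbb S^2$ for $\lambda=2$, using explicit formulas. Pairing a parameter derivative with $u'$ in a Wronskian is a standard device of Sturm theory. I claim no novelty for these tools, only for the resulting proof of Theorems A and B.

## 2. The band

On $\{0<s<\ell\}$, a function $\phi=u(s)$ satisfies $\Delta\phi+\lambda\phi=0$ exactly when
$$
\mathcal Lu:=u''-Hu'+\lambda u=0. \tag{1}
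$$
The equation is linear, so its solutions extend to all of $(0,\ell)$. We will use Sturm's separation theorem: strictly between two zeros of a nonzero solution lies a zero of every linearly independent solution.

The formulas for $v$ and $H$ show that:

* $H'>0$, with $H<0$ near $0$ and $H>0$ near $\ell$;
* $1/v$ is not integrable at either endpoint, since $m_1,m_2\ge1$.

Hence $y=\int_{\ell/2}^s dr/v(r)$ maps $(0,\ell)$ increasingly onto $\mathbb R$. In this variable, (1) reads
$$
u_{yy}=-\lambda v^2u. \tag{2}
$$
So a solution is strictly concave in $y$ wherever it is positive. In particular, **no solution is positive on all of $(0,\ell)$**, because no strictly concave function on $\mathbb R$ is positive.

**Proposition.** *There is exactly one triple $(a,b,u)$ with $0<a<b<\ell$ such that*
$$
\mathcal Lu=0,\qquad u>0\text{ on }(a,b),\qquad u(a)=u(b)=0,\qquad u'(a)=-u'(b)=1.
$$

**Proof.** *Step 1: shoot from the maximum.* For $p\in(0,\ell)$, let $u_p$ solve (1) with
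$$
u_p(p)=1,\qquad u_p'(p)=0.
$$
By the strict concavity in (2), $u_p$ reaches zero on both sides of $p$. Let $a=a(p)<p<b=b(p)$ be the nearest zeros. Concavity also gives $u_p'>0$ on $[a,p)$ and $u_p'<0$ on $(p,b]$. These zeros are simple, so they depend smoothly on $p$, and so do the positive numbers
$$
A(p)=u_p'(a(p)),\qquad B(p)=-u_p'(b(p)).
$$
A function as in the Proposition has exactly one critical point $p$ in $(a,b)$, again by (2), and it must equal $u_p/A(p)$. It therefore suffices to show that $A(p)=B(p)$ for exactly one $p$.

*Step 2: $A$ strictly decreases and $B$ strictly increases.* Fix $p$, and write $u=u_p$ and $z=\partial_pu_p$. Differentiating the equation and the initial conditions in $p$ gives
$$
\mathcal Lz=0,\qquad z(p)=-u'(p)=0,\qquad z'(p)=-u''(p)=\lambda>0.
$$
Since $u>0$ on $(a,b)$, Sturm's theorem shows that $z$ has no other zero there. Thus $z$ has the sign of $s-p$, and $u'z<0$ on $(a,b)\setminus\{p\}$.

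Differentiating (1) in $s$ gives $\mathcal L(u')=H'u'$. So the Wronskian $W=u'z'-u''z$ satisfies
$$
(vW)'=v\big(u'\,\mathcal Lz-z\,\mathcal L(u')\big)=-vH'u'z>0
\quad\text{on }(a,b)\setminus\{p\}. \tag{3}
$$
As $W(p)=0$, we conclude that $W(a)<0<W(b)$.

Let $r=r(p)$ be either of the zeros $a,b$, and let a dot denote $d/dp$. Differentiating $u_p(r(p))=0$ gives $u'(r)\,\dot r=-z(r)$. Therefore
$$
\frac12\frac{d}{dp}\,u_p'(r(p))^2=u'(r)\big(z'(r)+u''(r)\,\dot r\big)=W(r).
$$
This says that $A\dot A=W(a)<0$ and $B\dot B=W(b)>0$.

*Step 3: $A$ and $B$ cross.* If $p$ is near $0$, then $H<0$ on $(a,p)$, so $u''=Hu'-\lambda u<0$ there. The graph of $u$ lies below its tangent at $a$, so
$$
1=u(p)\le (p-a)\,A(p)<p\,A(p).
$$
Likewise, if $p$ is near $\ell$, then $u''<0$ on $(p,b)$ and $1<(\ell-p)\,B(p)$.

Thus $A\to\infty$ as $p\to0$, while $B$ stays bounded by Step 2. Similarly $B\to\infty$ as $p\to\ell$, while $A$ stays bounded. The continuous, strictly decreasing function $A-B$ therefore vanishes exactly once. ∎

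## 3. Proof of Theorem A

**The tubes.** As in [FTZ], these come from the usual hypergeometric substitution. The function $\xi=\sin^2\frac{gs}2=\frac12(1-\cos gs)$ is smooth on the sphere. From $|\nabla s|=1$ and $\Delta s=-H$ we get
$$
|\nabla\xi|^2=g^2\xi(1-\xi),\qquad
\Delta\xi=g^2\Big(\frac{m_1+1}2-(m+1)\xi\Big). \tag{4}
$$
Define $\nu>0$ by $\nu(\nu+m)=\lambda/g^2$. For $\phi=w(\xi)$, the equation $\Delta\phi+\lambda\phi=0$ becomes the hypergeometric equation
$$
\xi(1-\xi)w''+\Big(\frac{m_1+1}2-(m+1)\xi\Big)w'+\nu(\nu+m)\,w=0.
$$
Its power series solution converges for $|\xi|<1$. Hence
$$
\Phi_1(s)={}_2F_1\Big(m+\nu,\,-\nu;\,\frac{m_1+1}2;\,\sin^2\frac{gs}2\Big)
$$
defines a smooth solution of $\Delta\phi+\lambda\phi=0$ on $\mathbb S^{n-1}\setminus M_2$, with $\Phi_1(0)=1$.

By the observation after (2), $\Phi_1$ has a first zero $\tau_1\in(0,\ell)$. This zero is simple, by uniqueness for (1). So $\Phi_1/|\Phi_1'(\tau_1)|$ on $\{s<\tau_1\}$, extended by zero, is a $\lambda$-solution. Exchanging $s\leftrightarrow\ell-s$ and $m_1\leftrightarrow m_2$ gives a profile $\Phi_2$ and a $\lambda$-solution with positivity set $\{s>\sigma_2\}$.

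The Proposition gives a third $\lambda$-solution, positive on a band $\{\bar\sigma<s<\bar\tau\}$. All three sets are connected because the leaves are. Their endpoints depend only on equation (1), hence only on $(g,m_1,m_2)$ and $\lambda$.

**There are no others.** Let $\phi=u(s)$ be an invariant $\lambda$-solution with connected positivity set. Then $\{u>0\}$ is an interval, with endpoints $a<b$ say.

If $0<a<b<\ell$, the Proposition shows that $\phi$ is the band solution.

Suppose $a=0$, and fix $\delta\in(0,\tau_1)$. On $(0,\delta)$, reduction of order gives a second solution of (1),
$$
\Phi_1(s)\int_s^\delta\frac{dr}{v(r)\,\Phi_1(r)^2}.
$$
It is unbounded as $s\to0$, because $1/v$ is not integrable there. Since $u$ is bounded, it is a positive multiple of $\Phi_1$ on $[0,b)$. Hence $b=\tau_1$, and the condition $|u'(b)|=1$ fixes the multiple. So $\phi$ is the first tube solution.

The case $b=\ell$ is symmetric. ∎

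## 4. Proof of Theorem B

Now let $\lambda=n-1$ and $g\ge2$.

**The positivity set is connected.** Let $\phi$ be an invariant $\lambda$-solution, and let $D$ be a component of $\{\phi>0\}$. Since the leaves are connected, $\phi\mathbf 1_D$ is again an invariant $\lambda$-solution. So it is one of the three in Theorem A, and in particular it is smooth up to the smooth boundary $\partial D$.

By (4), the function $h=\frac{m_1+1}2-(m+1)\xi$ satisfies $\Delta h=-\mu h$, where
$$
\mu=g^2(m+1)=g(n-2+g)>n-1=\lambda.
$$
On $\partial D$, the function $\phi|_D$ vanishes and has outward normal derivative $-1$. Green's formula therefore gives
$$
(\mu-\lambda)\int_D h\phi+\int_{\partial D}h=0.
$$
So $h$ cannot be everywhere positive or everywhere negative on $D$. Hence $D$ meets, and therefore contains, the single leaf $\{h=0\}$. This holds for every component, so there is only one. By Theorem A, there are exactly three solutions.

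**The formulas.** Since $\lambda=gm+1$, we have $\nu=1/g$ and $m+\nu=(n-1)/g$. Thus
$$
\Phi_1(s)=f_1\big(\sin\tfrac{gs}2\big),\qquad \Phi_2(s)=f_2\big(\cos\tfrac{gs}2\big).
$$
Because $-1<-1/g<0$, the coefficient of $t^{2k}$ in $f_i$ is negative for every $k\ge1$. So $f_i$ strictly decreases on $[0,1)$, and the zero found in Section 3 is its only one there.

Write the solution of (1) given by the Proposition as $\bar f(\sin\frac{gs}2)$. It has two zeros. A third would force $\Phi_1$ to have two, by Sturm's theorem, so there are exactly two.

Finally, both $t=\sin\frac{gs}2$ and $t=\cos\frac{gs}2$ satisfy $|dt/ds|=\frac g2\sqrt{1-t^2}$. The boundary condition $|\nabla\phi|=1$ now gives the stated constants; with our normalization of $\bar f$, we have $\bar c=1$. The free boundaries are the cones over $\{s=\tau_1\}$, over $\{s=\sigma_2\}$, and over $\{s=\bar\sigma\}\sqcup\{s=\bar\tau\}$. ∎

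**Remark.** The classification of invariant radial graphs in parts (i) and (ii) of [FTZ, Theorem 1.4] follows at once. We have $\{U=1\}=\{\omega/\phi(\omega):\omega\in\Omega\}$, so the hypotheses there say exactly that $\phi$ is invariant. The graph has one end for each boundary leaf. Its points nearest the origin lie over the maximum set of $\phi$. This set is $M_i$ for $U_i$, since $f_i$ decreases, and it is a single regular leaf for $\bar U$.

## References

[ABM] V. Agostiniani, S. Borghini, L. Mazzieri, *On the Serrin problem for ring-shaped domains*, arXiv:2109.11255.

[CR] T. E. Cecil, P. J. Ryan, *Geometry of Hypersurfaces*, Springer, 2015.

[EGM] J. M. Espinar, F. González-Ibáñez, D. A. Marín, *Comparison methods for semilinear elliptic problems on Riemannian manifolds with a Ricci lower bound*, arXiv:2603.28479.

[EM1] J. M. Espinar, D. A. Marín, *An overdetermined eigenvalue problem and the Critical Catenoid conjecture*, arXiv:2310.06705.

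[EM2] J. M. Espinar, D. A. Marín, *Extremal domains in $\mathbb S^2$: Geometric and Analytic methods*, arXiv:2410.23777.

[FTW] B. Firester, R. Tsiamis, Y. Wang, *Stability inequalities for one-phase cones*, arXiv:2601.16966.

[FTZ] B. Firester, R. Tsiamis, Z. Zhao, *Singularity models for the Bernoulli free boundary problem from isoparametric hypersurfaces*, arXiv:2609.31617.

[H] G. Hong, *The singular homogeneous solutions to one phase free boundary problem*, Proc. Amer. Math. Soc. 143 (2015), 4009–4015.

[M] H. F. Münzner, *Isoparametrische Hyperflächen in Sphären*, I and II, Math. Ann. 251 (1980), 57–71, and 256 (1981), 215–232.

[S] V. E. Shklover, *Schiffer problem and isoparametric hypersurfaces*, Rev. Mat. Iberoamericana 16 (2000), 529–569.
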